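\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\U}{\mathcal V}

\title{A short proof of the averaging theorem for FPU\\ in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take an FPU chain with fixed ends and potential $r^2/2+r^3/3+Ar^4/4$, in
equilibrium at inverse temperature $\beta$. A theorem of Maiocchi, Bambusi
and Carati says that the energy of a packet of normal modes is an adiabatic
invariant up to times of order $\beta$, uniformly in the number of particles.
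We give a short, self-contained proof for the same class of packets. It
removes the constraint of fixed length by cutting the chain into four blocks,
and then uses only orthogonality. The theorem was stated for all $A>0$. We
prove it for $A>2/9$ and show that it is false for $0<A\le2/9$, so the proof
covers every value of $A$ for which the statement holds.
\end{abstract}

\section{Introduction}

The numerical experiment of Fermi, Pasta and Ulam raised the question of how
slowly the normal modes of a weakly nonlinear chain share their energy. For
statistical mechanics the answer has to be uniform in the number $N$ of
particles, at a fixed temperature $\beta^{-1}$. Maiocchi, Bambusi and Carati
\cite{MBC} gave such an answer: the energy $\Phi_0$ of a packet of modes has a
small cubic correction $\Phi_1$ such that the time derivative of
$\Phi_0+\Phi_1$ is smaller than its standard deviation by a factor of order
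$\beta^{-1}$. The purpose of this paper is to give a simpler proof of their
theorem.

\medskip
The idea of estimating an approximate integral of motion in the Gibbs measure
is due to Carati \cite{C} and Carati and Maiocchi \cite{CM}; see also
\cite{GPP}, and \cite{BCMM,BCM} for reviews. Grava, Maspero, Mazzuca and Ponno
\cite{GMMP} obtained the same time scale for the periodic chain from the
integrals of the Toda lattice. Those integrals are sums of local terms, and
they control the packets whose profile is a trigonometric polynomial of fixed
degree. For a general profile $\Phi_1$ is not local, and we know of no proof
other than the original one.

We keep from \cite{MBC} the correction $\Phi_1$, the use of the momenta to
bound variances from below, and the reference product measure, which goes back
to Khinchin \cite{Kh}. What we replace is the upper bound on variances, which
takes up most of that paper. It presents two difficulties.

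The first is that the bond lengths $r_j$ are not independent, because their
sum is zero. In \cite{MBC} the resulting covariances are estimated to order
$1/N$ by an Edgeworth expansion and then tracked through the computation. We
need no such precision. If a function ignores a quarter of the bonds, its
Gibbs norm is at most a constant times its norm in the product measure. The
polynomials we meet depend on all the bonds, but each of their monomials
contains at most three. Such a polynomial is an orthogonal sum of four pieces,
each of which ignores a quarter of the bonds (Lemma~\ref{lem:blocks}).

The second is that the coefficients of $\Phi_1$ are known in terms of modes,
while the measure is simple in terms of sites. In \cite{MBC} one passes from
one description to the other by a recursion on Fourier transforms of moments,
followed by an analysis of partitions and of linear relations among wave
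numbers. We avoid this by treating $r_j^2$ and $r_j^3$ as variables in their
own right, so that nothing worse than a trilinear form appears. In independent
variables, the variance of a trilinear form is controlled by the sum of the
squares of its coefficients and by its partial traces. These do not depend on
the orthonormal basis, so they can be computed in the basis of modes.

The tools are classical. The bound on marginals is a standard use of the local
limit theorem (see e.g.\ \cite{DF,LPY}), and our orthogonal decompositions are
variants of Hoeffding's \cite{Ho}. Filmus and Mossel \cite{FM} compare, by
other means, the norms of polynomials of low degree on the Boolean cube and on
its slices. We have not seen the argument with four blocks elsewhere, although
it may well be known. No estimate is taken from these papers or from
\cite{MBC}.

One correction to the statement is necessary. In \cite{MBC} the quartic
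coefficient $A$ is any positive number, but the last step of Appendix~A there
treats a single bond as nearly Gaussian. This requires the origin to be the
only global minimum of the potential, that is, $A>2/9$. We show that for
$A\le2/9$ the conclusion itself fails.

\medskip
Section~\ref{sec:results} contains the statements. The averaging theorem is
proved in Section~\ref{sec:proof}, apart from the bound on marginals, whose
proof is in Appendix~\ref{app}. Section~\ref{sec:sharp} gives the
counterexample for $A\le2/9$; it plays no role in the proof of the averaging
theorem.

\section{The stability estimate}\label{sec:results}

Let $p,q\in\R^N$ be canonical variables. Put $n=N+1$, $q_0=q_n=0$ and
$r_j=q_{j+1}-q_j$ for $0\le j\le N$. The Hamiltonian is $H=H_0+H_1+H_2$, with
\[
H_0=\frac12\sum_{j=1}^Np_j^2+\frac12\sum_{j=0}^Nr_j^2,\qquad
H_1=\frac13\sum_{j=0}^Nr_j^3,\qquad H_2=\frac A4\sum_{j=0}^Nr_j^4,
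\]
so each bond has potential energy $V(r)=r^2/2+r^3/3+Ar^4/4$. We write
$\langle F\rangle$, $\|F\|$ and $\sigma_F$ for the mean, the $L^2$ norm and
the standard deviation of $F$ in the Gibbs measure
$\mu\propto e^{-\beta H}\dd p\dd q$, and $\dot F=\{F,H\}$. Under $\mu$ the
$p_j$ are independent centred Gaussians of variance $1/\beta$, independent of
the $r_j$. The $r_j$ are exchangeable and have sum zero.

The normal modes are $\hat p_k=\sqrt{2/n}\sum_jp_j\sin(\pi jk/n)$ and the
analogous $\hat q_k$, for $1\le k\le N$. Their frequencies are
$\omega_k=\omega(k/n)$, where $\omega(x)=2\sin(\pi x/2)$. Given a profile
$\nu\in C^1([0,1],\R^+)$, not identically zero, set $g=\nu/\omega$,
$\nu_k=\nu(k/n)$, $g_k=g(k/n)$ and
\[
\Phi_0=\sum_{k=1}^N\nu_k\,\frac{\hat p_k^2+\omega_k^2\hat q_k^2}{2\omega_k}.
\]
As in \cite{MBC}, let $z=\min(x+y,\,2-x-y)$ and
\begin{equation}\label{eq:h}
h_1=\max_{\tau_i=\pm1}\ \sup_{x,y\in[0,1]}
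\left|\frac{\tau_1\nu(x)+\tau_2\nu(y)+\tau_3\nu(z)}
{\tau_1\omega(x)+\tau_2\omega(y)+\tau_3\omega(z)}\right|,\qquad
h_2=\int_0^1g^2\dd x,
\end{equation}
and $h(\nu)=(h_1+1)/h_2$. Points where the denominator vanishes are omitted
from the supremum.

\begin{theorem}\label{thm:main}
Let $A>2/9$. Suppose that $h_1<\infty$ and that $g$ has bounded derivative.
Then there is $N^*$ such that, for all $\beta\ge1$ and $N>N^*$, there is a
cubic polynomial $\Phi_1$ for which $\Phi=\Phi_0+\Phi_1$ satisfies
\begin{equation}\label{eq:main}
\frac{\|\dot\Phi\|}{\sigma_\Phi}\le\frac{C_A}{\beta}\,\frac{h_1}{\sqrt{h_2}},
\qquad
\frac{\sigma_{\Phi_1}}{\sigma_{\Phi_0}}\le
\frac{C_A}{\sqrt\beta}\,\frac{h_1}{\sqrt{h_2}},
\end{equation}
where $C_A$ depends only on $A$. In particular, with $C=C_A\sqrt{h_2}$,
\begin{equation}\label{eq:orig}
\frac{\|\dot\Phi\|}{\sigma_\Phi}\le\frac{C}{\beta}\,h(\nu),\qquad
\frac{\sigma_{\Phi_1}}{\sigma_{\Phi_0}}<\frac{C}{\sqrt\beta}\,h(\nu).
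\end{equation}
\end{theorem}

\begin{remark}
The inequalities \eqref{eq:orig} are the conclusion of Theorem~1 of
\cite{MBC}, where the constants are chosen after $\nu$. The form
\eqref{eq:main} is invariant under rescaling of $\nu$, and it shows that
$C=C_A$ serves for all profiles with $g\le1$. By Theorem~2 of \cite{MBC},
which we do not use, $h_1$ is finite whenever $g\in C^2$ and $g'(0)=0$.
\end{remark}

The restriction on $A$ cannot be relaxed.

\begin{theorem}\label{thm:sharp}
Let $0<A\le2/9$ and $\nu=\omega$, so that $g=1$, $h_1=h_2=1$ and
$\Phi_0=H_0$. Given any $C$, if $\beta$ is large enough and $N$ is large
enough in terms of $\beta$, then no polynomial $\Phi_1$ satisfies
\eqref{eq:orig}.
\end{theorem}

Theorem~\ref{thm:main} controls the evolution $\Phi_0(t)$ of the packet along
the flow.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main} there is $C'=C'(A,\nu)$ such
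that $\|\Phi_0(t)-\Phi_0\|\le C'\sigma_{\Phi_0}(|t|/\beta+\beta^{-1/2})$ for
all $t$.
\end{corollary}

\begin{proof}
Since $\mu$ is invariant, the left side is at most
$|t|\,\|\dot\Phi\|+2\sigma_{\Phi_1}$. Apply \eqref{eq:main} and
$\sigma_\Phi\le\sigma_{\Phi_0}+\sigma_{\Phi_1}$.
\end{proof}

The autocorrelation of $\Phi_0$ equals
$\sigma_{\Phi_0}^2-\frac12\|\Phi_0(t)-\Phi_0\|^2$. This identity and
Chebyshev's inequality give the corollaries of \cite{MBC} on correlations and
on probabilities.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section and in the appendix, $C$ denotes positive constants that
depend only on $A$.

\subsection{The invariant and its estimate}

The vectors
\[
e_k(j)=\sqrt{2/n}\,\cos\frac{\pi k(j+\frac12)}{n},\qquad 0\le j\le N,\quad
1\le k\le N,
\]
form an orthonormal basis of the hyperplane $\sum_jr_j=0$ of $\R^n$. For
$u=r,r^2,r^3$ (powers taken componentwise) put $\hat u_k=\sum_je_k(j)u_j$; the
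symbol $\hat p_k$ keeps its meaning. Then $\hat r_k=\omega_k\hat q_k$, so
\[
\Phi_0=\frac12\sum_kg_k(\hat p_k^2+\hat r_k^2),\qquad
\{F,G\}=\sum_k\omega_k\Big(\frac{\partial F}{\partial\hat r_k}
\frac{\partial G}{\partial\hat p_k}-\frac{\partial F}{\partial\hat p_k}
\frac{\partial G}{\partial\hat r_k}\Big),
\]
and $H_1=\frac13\sum c_{klm}\hat r_k\hat r_l\hat r_m$ with
$c_{klm}=\sum_je_k(j)e_l(j)e_m(j)$.

For an integer $K$, the sum $\sum_j\cos(\pi K(j+\frac12)/n)$ vanishes unless
$2n$ divides $K$. Hence $|c_{klm}|=(2n)^{-1/2}$ if one index is the sum of the
other two or if $k+l+m=2n$, and $c_{klm}=0$ otherwise. Given $k,l$, at most
two values of $m$ have $c_{klm}\ne0$. Given $m$, at most two values of $k$
have $c_{kkm}\neq0$. Therefore
\begin{equation}\label{eq:count}
\sum_{k,l,m}c_{klm}^2\le N,\qquad \sum_m\Big(\sum_k|c_{kkm}|\Big)^2\le2 .
\end{equation}

The following lemma is proved in the next subsection.

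\begin{lemma}\label{lem:var}
Let $A>2/9$, $\beta\ge1$ and $N>N_0(A)$. Let $u,v,w\in\{p,r,r^2,r^3\}$, and
let $d$ be the sum of their degrees. If the real numbers $f_{klm}$ satisfy
$|f_{klm}|\le|c_{klm}|$, then
\[
F=\sum_{k,l,m}f_{klm}\,\hat u_k\hat v_l\hat w_m\qquad\text{satisfies}\qquad
\sigma_F^2\le CN\beta^{-d}.
\]
Moreover $\langle r_j^6\rangle\le C\beta^{-3}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The correction.} For $\tau=\pm1$ let
$\zeta_k^\tau=\hat r_k+\ii\tau\hat p_k$. Then
$\{\zeta_k^\tau,H_0\}=-\ii\tau\omega_k\zeta_k^\tau$ and
$\{\zeta_k^\tau,\Phi_0\}=-\ii\tau\nu_k\zeta_k^\tau$, and
$H_1=\frac1{24}\sum c_{klm}\zeta_k^{\tau_1}\zeta_l^{\tau_2}\zeta_m^{\tau_3}$,
summed over all indices and signs. Hence
\[
\Phi_1=\frac1{24}\sum c_{klm}\,
\frac{\tau_1\nu_k+\tau_2\nu_l+\tau_3\nu_m}
{\tau_1\omega_k+\tau_2\omega_l+\tau_3\omega_m}\,
\zeta_k^{\tau_1}\zeta_l^{\tau_2}\zeta_m^{\tau_3},
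\]
summed over the terms with $c_{klm}\ne0$, solves
$\{\Phi_1,H_0\}+\{\Phi_0,H_1\}=0$. In these terms $(k,l,m)/n$ is a permutation
of a triple $(x,y,z)$ as in \eqref{eq:h}. The three frequencies are the sides
of a triangle inscribed in the unit circle, with angles $\pi x/2$ and
$\pi y/2$. So the denominator is not zero, and the ratio has modulus at most
$h_1$.

The ratio is unchanged when all the signs are reversed, so the terms odd in
$p$ cancel. Collecting the others by symmetry, we get
\begin{equation}\label{eq:phi1}
\Phi_1=\sum_{k,l,m}\big(a_{klm}\,\hat r_k\hat r_l\hat r_m
+b_{klm}\,\hat p_k\hat p_l\hat r_m\big),\qquad
|a_{klm}|,\,|b_{klm}|\le h_1|c_{klm}|,
\end{equation}
with real coefficients and $b_{klm}=b_{lkm}$.

\emph{Upper bounds.} Lemma~\ref{lem:var} with $d=3$ gives
\begin{equation}\label{eq:up1}
\sigma_{\Phi_1}\le Ch_1\sqrt N\,\beta^{-3/2}.
\end{equation}
Since $\partial H_1/\partial\hat r_k=\widehat{r^2}_k$ and
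$\partial H_2/\partial\hat r_k=A\,\widehat{r^3}_k$, we have
\begin{align*}
\dot\Phi&=\{\Phi_0,H_2\}+\{\Phi_1,H_1+H_2\}\\
&=-A\sum_k\nu_k\,\hat p_k\,\widehat{r^3}_k
-2\sum_{k,l,m}\omega_kb_{klm}\big(\widehat{r^2}_k+A\,\widehat{r^3}_k\big)
\hat p_l\hat r_m .
\end{align*}
The second sum is odd in $p$, so it has mean zero, and Lemma~\ref{lem:var}
with $d=4,5$ bounds its norm by $Ch_1\sqrt N\beta^{-2}$. For the first sum,
taking $y=0$ in \eqref{eq:h} shows that $|g|\le h_1$, so $|\nu_k|\le2h_1$.
Integrating over $p$ and using Bessel's inequality, we find
\[
\Big\|\sum_k\nu_k\,\hat p_k\,\widehat{r^3}_k\Big\|^2
\le\frac{4h_1^2}{\beta}\sum_j\langle r_j^6\rangle\le Ch_1^2N\beta^{-4}.
\]
Thus
\begin{equation}\label{eq:up2}
\|\dot\Phi\|\le Ch_1\sqrt N\,\beta^{-2}.
\end{equation}

\emph{Lower bounds.} By exchangeability $\langle\hat r_m\rangle=0$. So, by
\eqref{eq:phi1}, the conditional expectations of $\Phi_0$ and of $\Phi$ given
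$p$ both equal $\frac12\sum g_k\hat p_k^2$ up to additive constants.
Conditional expectation does not increase the variance, and
$N^{-1}\sum g_k^2\to h_2$. Hence, for large $N$,
\begin{equation}\label{eq:low}
\min(\sigma_{\Phi_0}^2,\sigma_\Phi^2)\ge\frac1{2\beta^2}\sum_kg_k^2
\ge\frac{Nh_2}{4\beta^2}.
\end{equation}
Now \eqref{eq:main} follows from \eqref{eq:up1}, \eqref{eq:up2} and
\eqref{eq:low}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:var}}

Let $\rho(r)\propto e^{\theta r-\beta V(r)}$ be the probability density with
mean zero. It exists for all $A,\beta>0$, since
$\int re^{\theta r-\beta V}\dd r$ increases continuously from $-\infty$ to
$+\infty$ with $\theta$. We write $\E$ and $\Var$ for mean and variance in the
\emph{product measure}, in which $r_0,\dots,r_N$ are independent with density
$\rho$, and $p$ is independent of them with the same law as before. The Gibbs
measure is the product measure conditioned on $\sum r_j=0$. We need the
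following standard facts, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:marg}
Let $A,\beta>0$.
\begin{enumerate}
\item[(i)] There is $N_0\ge15$ such that, for $N>N_0$, one has
$\langle G\rangle\le3\,\E G$ for every function $G(p,r)\ge0$ that ignores at
least $n/5$ of the variables $r_j$.
\item[(ii)] If $A>2/9$ and $\beta\ge1$, then $N_0$ can be chosen to depend
only on $A$, and $\E|r_0|^\ell\le C\beta^{-\ell/2}$ for $1\le\ell\le18$.
\end{enumerate}
\end{lemma}

This already gives $\langle r_j^6\rangle\le C\beta^{-3}$. The next lemma
removes the constraint.

\begin{lemma}\label{lem:blocks}
Let $N>N_0$, and let $G(p,r)$ be a polynomial in which every monomial contains
at most three distinct $r_j$. Then $\sigma_G^2\le12\Var G$.
\end{lemma}

\begin{proof}
We may assume $\E G=0$. Divide the bonds into four blocks of at least $n/5$
bonds each, and let $E_i$ denote integration over the $r_j$ of the $i$th
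block, with respect to $\rho$. The $E_i$ are commuting orthogonal projections
in $L^2$ of the product measure. Every monomial of $G$ misses some block, so
$(1-E_1)(1-E_2)(1-E_3)(1-E_4)G=0$. This gives the identity of polynomials
\[
G=G_1+G_2+G_3+G_4,\qquad G_i=E_i\prod_{j<i}(1-E_j)\,G .
\]
The $G_i$ are orthogonal in the product measure, and $G_i$ ignores the $i$th
block. By Lemma~\ref{lem:marg}(i),
\[
\sigma_G^2\le\langle G^2\rangle\le4\sum_i\langle G_i^2\rangle
\le12\sum_i\E G_i^2=12\,\E G^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Lemma~\ref{lem:blocks} applies to $F$, so it is enough to bound $\Var F$.
Without changing the law of $F$, we can write $\hat p_k=\sum_je_k(j)y_j$ with
new independent centred Gaussians $y_0,\dots,y_N$ of variance $1/\beta$, and
use $y$ in place of $p$. Then all three factors are transforms in the same
basis, and the triples $(u_j,v_j,w_j)$, $0\le j\le N$, are independent and
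identically distributed. Subtract from each of $u,v,w$ its mean, which does
not change its transform, and multiply it by $\beta^{1/2}$ raised to its
degree. By Lemma~\ref{lem:marg}(ii), the variables are now centred with sixth
moments at most $C$, and we must show that $\Var F\le CN$.

In terms of sites, $F=\sum T_{ijs}u_iv_jw_s$ with
$T_{ijs}=\sum f_{klm}e_k(i)e_l(j)e_m(s)$. Put
\begin{multline*}
R_{ijs}=u_iv_jw_s-\delta_{ij}\E[u_0v_0]\,w_s-\delta_{is}\E[u_0w_0]\,v_j\\
-\delta_{js}\E[v_0w_0]\,u_i-\delta_{ij}\delta_{js}\E[u_0v_0w_0].
\end{multline*}
Then $\E R_{ijs}^2\le C$, and $R_{ijs}$ vanishes when integrated over the
variables at any one of the sites $i,j,s$. So $R_{ijs}$ is orthogonal to
$R_{i'j's'}$ unless $\{i,j,s\}=\{i',j',s'\}$. Each set comes from at most six
triples. By the orthonormality of the $e_k$ and by \eqref{eq:count},
\[
\E\Big(\sum T_{ijs}R_{ijs}\Big)^2\le C\sum T_{ijs}^2=C\sum f_{klm}^2\le CN .
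\]
The difference $F-\sum T_{ijs}R_{ijs}$ is a constant plus three terms of the
same kind, the first of which is
\[
\E[u_0v_0]\sum_{i,s}T_{iis}w_s=\E[u_0v_0]\sum_m\Big(\sum_kf_{kkm}\Big)\hat w_m .
\]
The $\hat w_m$ are uncorrelated with variance at most $C$, so by
\eqref{eq:count} each of these terms has variance at most $C$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Here $\beta\ge1$, and the constants $C,c>0$ may depend on $A$ and on the
constant in \eqref{eq:orig}, but not on $\beta$ or $N$. Put
\[
Q(r)=r^2+\frac{2r}{3A}+\frac{9A-2}{9A^2},\qquad W=\frac A4\,Q^2 .
\]
Then $V-W$ is affine, so $\rho=Z^{-1}e^{\vartheta r-\beta W}$ for some
$\vartheta=\vartheta(\beta)$. Since $A\le2/9$, the polynomial $Q$ has real
roots $r_-<0\le r_+$. Note that $r^4\le C(r^2+W(r))$. We first show that the
bonds stay near the two wells, but not near the origin alone:
\begin{equation}\label{eq:wells}
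\E W(r_0)\le C/\beta,\qquad\quad\beta\,\E r_0^2\to\infty\quad
\text{as }\beta\to\infty .
\end{equation}

On one of the intervals $[r_--\beta^{-1/2},r_-]$ and $[r_+,r_++\beta^{-1/2}]$
we have $\vartheta r\ge0$, and on both $\beta W\le C$. Thus
$Z\ge c\beta^{-1/2}$. Since $\E r_0=0$ and the roots of $Q$ are simple,
Jensen's inequality gives
\[
e^{\beta\E W/2}\le\E\,e^{\beta W(r_0)/2-\vartheta r_0}
=Z^{-1}\int e^{-\beta W/2}\dd r\le C,
\]
which is the first claim. Suppose that $\beta\E r_0^2$ is bounded along a
sequence $\beta\to\infty$. Then $r_0\to0$ in probability, and the first claim
forces $W(0)=0$. So $A=2/9$ and $W=V=r^2(r+3)^2/18$. From $\int\rho'=0$ we get
$\vartheta=\beta\,\E(r_0^2+Ar_0^3)$, which is bounded because
$|r|^3\le C(r^2+W)$. But $\rho(-3-r)=e^{-\vartheta(3+2r)}\rho(r)$, so the mass
of $[-4,-2]$ is at least $e^{-5|\vartheta|}$ times that of $[-1,1]$. This
contradicts $r_0\to0$ and proves \eqref{eq:wells}.

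Now fix $\beta$, take $N$ large, and let $X=\beta\langle r_0^2\rangle$. As
$N\to\infty$ the density of $r_0$ under $\mu$ tends pointwise to $\rho$, by
\eqref{eq:llt} and \eqref{eq:marg}. By Fatou's lemma we may assume
$X\ge\frac12\beta\,\E r_0^2$. In view of \eqref{eq:wells}, it suffices to show
that \eqref{eq:orig} implies $X\le C$.

On the hyperplane $\sum r_j=0$, the function $H_0$ differs by a constant from
$\frac12|p|^2+\frac12\sum Q(r_j)$. Lemma~\ref{lem:blocks},
Lemma~\ref{lem:marg}(i) and \eqref{eq:wells} therefore give
\[
\sigma_{H_0}^2\le CN/\beta,\qquad\langle r_j^4\rangle\le C(X+1)/\beta .
\]
So if \eqref{eq:orig} holds, then
$\sigma_{\Phi_1}+\|\dot\Phi\|\le C\sqrt N/\beta$. The invariance of $\mu$
then gives, for every polynomial $\Psi$,
\begin{equation}\label{eq:test}
\langle\dot H_0\Psi\rangle=\langle\dot\Phi\,\Psi\rangle
+\big\langle(\Phi_1-\langle\Phi_1\rangle)\dot\Psi\big\rangle
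\le C\sqrt N\beta^{-1}\big(\|\Psi\|+\|\dot\Psi\|\big).
\end{equation}

Let $\U(q)=\sum V(r_j)$, and let $L$ be the symmetric matrix with
$(Lq)_j=r_{j-1}-r_j$, so that $\tr L=2N$ and $\tr L^2\le6N$. We choose
$\Psi=p\cdot Lq$. Then
\[
\dot H_0=\Psi-p\cdot\nabla\U,\qquad
\ddot\Psi=-p\cdot\big(3L\nabla\U+\nabla^2\U\,Lq\big).
\]
Integration by parts gives $\beta\langle\nabla\U\cdot Bq\rangle=\tr B$ for any
matrix $B$, and exchangeability gives
$\langle r_0r_1\rangle=-\langle r_0^2\rangle/N$. Hence
\begin{gather*}
\|\Psi\|^2=\frac{2nX}{\beta^2},\qquad
\langle\dot H_0\Psi\rangle=\frac{2nX-2N}{\beta^2},\\
\|\dot\Psi\|^2=-\langle\Psi\ddot\Psi\rangle
=\frac{3\tr L^2}{\beta^2}+\frac{\langle Lq\cdot\nabla^2\U\,Lq\rangle}{\beta}
\le\frac{CN(X+1)}{\beta^2},
\end{gather*}
where we used $|Lq\cdot\nabla^2\U\,Lq|\le C\sum(r_j^2+r_j^4)$. Substituting in
\eqref{eq:test}, we get $X-1\le C\sqrt{X+1}$, and so $X\le C$. \qed

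\appendix
\section{Proof of Lemma~\ref{lem:marg}}\label{app}

We use only the leading term of the local limit theorem, in the following
uniform form. If $\varrho$ is a $C^1$ probability density with mean $0$ and
variance $1$, and $\int|x|^3\varrho\le M$, $\int|\varrho'|\le M$, then its
convolution powers satisfy
\begin{equation}\label{eq:llt}
\sup_x\Big|\sqrt m\,\varrho^{*m}(\sqrt m\,x)-(2\pi)^{-1/2}e^{-x^2/2}\Big|\to0
\qquad(m\to\infty),
\end{equation}
at a rate that depends only on $M$.

We recall the classical proof (cf.\ \cite{Pe}). The characteristic function
$\chi$ of $\varrho$ satisfies $|\chi(\xi)-1+\xi^2/2|\le M|\xi|^3/6$, so
$\chi(\xi/\sqrt m)^m\to e^{-\xi^2/2}$ for each $\xi$, uniformly in $\varrho$.
Also $|\chi(\xi)|\le M/|\xi|$. For $0<|\xi|\le2M$ we follow Cram\'er and
choose an integer $k$ with $2M\le k|\xi|\le4M$. Since $|\chi|^2$ is a real
characteristic function and $1-\cos kx\le k^2(1-\cos x)$,
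\[
1-|\chi(\xi)|^2\ge k^{-2}\big(1-|\chi(k\xi)|^2\big)\ge3\xi^2/(64M^2).
\]
The last two bounds give $|\chi(\xi)|^2\le(1+c\xi^2)^{-1}$ for all $\xi$, with
$c=1/(25M^2)$. Thus $|\chi(\xi/\sqrt m)|^m\le(1+c\xi^2/2)^{-1}$ for $m\ge2$,
and \eqref{eq:llt} follows by dominated convergence and Fourier inversion.

\smallskip
\emph{Proof of (i).} Suppose that $G$ ignores $m\ge n/5$ of the $r_j$, and let
$S$ be the sum of the others. Integrating out the ignored variables, we get
\begin{equation}\label{eq:marg}
\langle G\rangle=\E\Big[G\,\frac{\rho^{*m}(-S)}{\rho^{*n}(0)}\Big].
\end{equation}
By \eqref{eq:llt}, applied to $\rho$ rescaled to variance one, the ratio is at
most $\sqrt5+o(1)$ as $N\to\infty$. It is therefore at most $3$ for $N>N_0$,
where $N_0$ depends only on $M$.

\smallskip
\emph{Proof of (ii).} The variable $x=\sqrt\beta\,r_0$ has density
$\tilde\rho\propto e^{tx-U(x)}$, where $t=\theta/\sqrt\beta$ and
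$U(x)=\beta V(x/\sqrt\beta)$. The minimum of $V(r)/r^2$ is
$\kappa=\frac12-\frac1{9A}$, which is positive because $A>2/9$. So, for
$\beta\ge1$,
\[
\kappa x^2\le U(x)\le C(1+x^4),\qquad|U'(x)|\le C(1+|x|^3).
\]
If $t\ge0$, the vanishing of the mean gives
\[
e^t\int_1^2e^{-U}\dd x\le\int_0^\infty xe^{tx-U}\dd x
=\int_{-\infty}^0|x|e^{tx-U}\dd x\le\frac1{2\kappa},
\]
and the case $t<0$ is symmetric. Hence $|t|\le C$ and
$\int e^{tx-U}\dd x\ge1/C$. It follows that
$\tilde\rho+|\tilde\rho'|\le Ce^{-\kappa x^2/2}$, which gives the bounds on
the moments. Since $\tilde\rho\le C$, the variance of $x$ is also bounded
away from zero. Thus $M$, and with it $N_0$, can be chosen to depend only on
$A$. \qed

\end{document}
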